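# Not even close: Exponential gaps in the capacity of single-source wiretap networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear programming bounds and linear codes are known to miss the capacity of some single-source networks with secrecy constraints. We show that they can miss it by a factor exponential in the number of links, which is the worst possible behaviour. This happens with one source, one sink, unit-capacity links, and deterministic relays arranged in a line. For suitable networks with $m$ links, the bound obtained from all information inequalities in $v$ variables, known or unknown, exceeds the capacity by a factor $2^{\Omega(m/v^4)}$. For others, all abelian group codes fall short by a factor $2^{\Omega(m)}$. Moreover, computing an upper bound within a subexponential factor of capacity is possible if and only if the closure of the set of entropy functions is computable. The proofs rest on a product theorem for networks in cascade.

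## I. Introduction

The capacity of a single multicast session is given by the min-cut bound, and linear codes achieve it [1], [2]. For more general problems, the standard tools are linear programming (LP) bounds built from information inequalities, and codes with algebraic structure. It is natural to ask how much these tools can lose.

Chan and Grant [3], building on [4], showed that a single source with a secrecy constraint already involves the set of entropy functions $\Gamma^*$. They concluded that LP bounds are not tight, that linear codes are insufficient, and that finitely many new inequalities cannot give the exact region. Exact questions about network codes and about $\Gamma^*$ have since been proved undecidable [5]–[7]. These results concern exact answers. They leave open whether the standard tools give a good approximation.

In this paper, we show that they do not. We use the wiretap model of Cai and Yeung [8], in which only the source generates randomness. For networks with one sink and $m$ unit-capacity links, we prove three results.

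- The bound given by all information inequalities in $v$ variables can exceed the capacity by a factor $2^{\Omega(m/v^4)}$. The usual LP bound is the case $v=3$.
- The capacity can exceed the rate of every abelian group code, and hence of every linear code, by a factor $2^{\Omega(m)}$.
- Bounding the capacity from above within a factor $2^{o(m)}$ is as hard as computing $\bar\Gamma^*$.

Neither gap can exceed $m3^{m/3}$ in the networks we consider.

Exact hardness results for a single secure session appear in [9], [10]. In index coding, lexicographic products amplify constant gaps [11], [12]. They also multiply the size of the instance, so the resulting gaps are polynomial. In secret sharing, where each qualified set acts as a sink, exponential limitations of linear schemes follow from [13]. Inequalities in boundedly many variables can prove only polynomial bounds on share size [14], but that result does not show that the true share size is larger.

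Our starting point is the work of Cai and Hayashi [15]. They determined the capacity of a line of deterministic relays when the adversary taps a fixed number of links in each hop, and found that each hop costs a constant factor. We prove that such losses multiply for arbitrary stages and wiretapping patterns. Gaps can therefore be multiplied while sizes are only added.

Section II defines the model and the bounds. Section III proves the product theorem. Section IV constructs a stage whose loss detects whether a matroid is almost entropic. Section V derives the exponential gaps, and Section VI treats approximation by arbitrary algorithms.

## II. Background

A *line network* $N$ has nodes $0,\dots,\ell$. Node $0$ is the source and node $\ell$ is the sink. A nonempty *bundle* $E_j$ of parallel unit-capacity links joins node $j-1$ to node $j$. We write $E=\bigcup_jE_j$ and $m=|E|$. The *wiretapping pattern* is a nonempty family $\mathcal B$ of subsets of $E$, and each adversary observes one $B\in\mathcal B$.

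All random variables are finite, logarithms are binary, and $W_A=(W_e:e\in A)$. The source holds a uniform message $S$ and an independent key $K$. In a code of length $t$, link $e$ carries a message $W_e$ taking at most $2^t$ values. The tuple $W_{E_1}$ is a function of $(S,K)$, and $W_{E_{j+1}}$ is a function of $W_{E_j}$. The sink estimates $S$ from $W_{E_\ell}$.

**Definition 1 (Capacity).** A rate $R$ is *achievable* if there are codes with $t\to\infty$, $\liminf H(S)/t\ge R$, vanishing error probability, and $I(S;W_B)=o(t)$ for every $B\in\mathcal B$. The capacity $C(N)$ is the supremum of the achievable rates.

A code is *abelian* if $S$ and $K$ are uniform on finite abelian groups and every $W_e$ is a homomorphic image of $(S,K)$. This includes vector linear codes over finite fields and time sharing between them. We write $C_{\rm ab}(N)$ for the capacity under this restriction.

For a set function $g$, put $g(A|B)=g(A\cup B)-g(B)$. A *polymatroid* is a monotone submodular function with $g(\emptyset)=0$. The closure of the set of entropy functions on a given ground set is denoted by $\bar\Gamma^*$, and its members are *almost entropic*. We use three known facts.

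- **(F1)** $\bar\Gamma^*$ is a convex cone. On three elements it is the cone of all polymatroids [16].
- **(F2)** A nonzero integer polymatroid $h$ has a computable *free expansion*. This is a loopless matroid with one block of elements for each element of $h$, such that the union of the blocks indexed by $A$ has rank $h(A)$. It is almost entropic if and only if $h$ is [17].
- **(F3)** Homomorphic images of a uniform element of a finite abelian group satisfy the Ingleton inequality [18]. This linear inequality is violated by some entropy function on four elements [19].

**Definition 2 (Bound from $v$-variable inequalities).** For $v\ge3$, let $C_v(N)$ be the maximum of $G(S)$ over functions $G$ on the subsets of $E\cup\{S\}$ that satisfy

$$G(e)\le1,\quad G(E_{j+1}|E_j)=0,\quad G(S|E_\ell)=0,\quad G(S|B)=G(S)\tag{1}$$

for all $e$, $j<\ell$ and $B\in\mathcal B$, and have the following property. For any subsets $A_1,\dots,A_v$, the function $J\mapsto G(\bigcup_{j\in J}A_j)$ is almost entropic.

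The last property imposes every valid linear information inequality in $v$ variables, with arbitrary tuples substituted for the variables. By (F1), $C_3$ is the usual LP bound. Taking limits of the normalized entropies of codes gives $C\le C_v\le m$.

**Proposition 1.** If some $B\in\mathcal B$ contains a bundle, then $C=C_v=0$. Otherwise,
$$C\ge C_{\rm ab}\ge\max\{3^{-m/3},\,1/|\mathcal B|\}.$$

*Proof.* The first claim follows from (1). For the second, choose for each $B$ a source–sink path avoiding $B$. The number $p$ of distinct chosen paths is at most $|\mathcal B|$, and at most $\prod_j|E_j|\le3^{m/3}$. Split the message into $p$ additive shares and send one along each path. Every adversary misses a share, and the rate is $1/p$. ∎

Write $Y^t$ for $t$ independent copies of $Y$. The next lemma combines two standard coding results.

**Lemma 1.** Let $Y,Z_1,\dots,Z_w$ be jointly distributed, let $P$ be a finite distribution, and let $\alpha>0$ satisfy $\alpha H(P)<\min_jH(Y|Z_j)$. There are maps $\phi_t$ such that, for every $j$, the law of $(\phi_t(Y^t),Z_j^t)$ is at total variation distance $o(1)$ from the product of $P^{\otimes\lfloor\alpha t\rfloor}$ and the law of $Z_j^t$.

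*Proof.* Choose $R$ strictly between the two sides. By privacy amplification [20, Ch. 17], a random hash of $Y^t$ to $\lfloor Rt\rfloor$ bits is, in expectation, within $o(1)$ of being uniform and independent of $Z_j^t$. Hence one hash works for all $j$. These bits simulate $P^{\otimes\lfloor\alpha t\rfloor}$ within $o(1)$: round the probabilities of its $2^{t(\alpha H(P)+o(1))}$ typical sequences to multiples of $2^{-\lfloor Rt\rfloor}$. ∎

On alphabets of size $2^{O(t)}$, a change of $o(1)$ in total variation changes entropies by $o(t)$. We use this without further comment.

## III. Cascaded Networks

A *pass* through $N$ is a family of random variables $(Y_e)_{e\in E}$ in which $Y_{E_{j+1}}$ is a function of $Y_{E_j}$ for every $j<\ell$. No capacity constraint is imposed. Define

$$\mathcal K(N)=\{g\in\bar\Gamma^*:\ g(E_{j+1}|E_j)=0\text{ for all }j<\ell\},\qquad \mu(g)=\min_{B\in\mathcal B}g(E_\ell|B).$$

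The set $\mathcal K(N)$ is a closed convex cone, and its members satisfy $g(E)=g(E_1)$.

**Definition 3 (Retention).** The *retention* of $N$ is
$$\rho(N)=\max\{\mu(g):g\in\mathcal K(N),\ g(E_1)\le1\}.$$

Thus $\rho$ is the largest fraction of the input entropy that can reach the sink while remaining hidden from each adversary. By homogeneity, $\mu(g)\le\rho\,g(E_1)$ throughout $\mathcal K(N)$.

A pass is *abelian* if its variables are homomorphic images of one uniform element of a finite abelian group. We define $\rho_{\rm ab}$ in the same way as $\rho$, using the closed convex cone $\mathcal K_{\rm ab}(N)$ generated by the entropy functions of abelian passes.

**Lemma 2.** $\mathcal K(N)$ is the closure of the set of positive multiples of entropy functions of passes.

*Proof.* One inclusion follows from (F1). For the other, let $g\in\mathcal K(N)$ and $\eta>0$. Choose variables $Y_e$ whose joint entropies are within $\eta$ of $g$. Then $H(Y_{E_{j+1}}|Y_{E_j})\le2\eta$.

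For large $t$ there are functions $D_j$ of $Y_E^t$, with $H(D_j)\le3\eta t$, such that $(Y^t_{E_j},D_j)$ determines $Y^t_{E_{j+1}}$. Indeed, let $D_j$ be the index of $Y^t_{E_{j+1}}$ in its conditionally typical set, or a flagged full description if it is atypical.

Put $Y_e^t$ on link $e$, and append $(D_j,\dots,D_{\ell-1})$ to one link of $E_j$. This is a pass. Its entropies, divided by $t$, are within $(3\ell+1)\eta$ of $g$. ∎

**Proposition 2.** We have $C(N)=\max\{\mu(g):g\in\mathcal K(N),\ g(e)\le1\text{ for all }e\}$. Moreover,

$$\rho\le C\le|E_1|\rho,\qquad C_{\rm ab}\le|E_1|\rho_{\rm ab}.\tag{2}$$

*Proof.* Every code is a pass. Along a reliable and secure sequence of codes, Fano's inequality gives
$$H(S)\le H(W_{E_\ell}|W_B)+o(t)\qquad(B\in\mathcal B).$$
This proves the upper bounds, including the one for abelian codes.

Conversely, let $g$ be feasible and let $0<R<\mu(g)$. By Lemma 2, there are a pass $Y$ and a number $\tau>0$ such that $H(Y_e)<\tau$ for all $e$ and $H(Y_{E_\ell}|Y_B)>\tau R$ for all $B$.

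Run $t$ copies of the pass using a code of length $\lceil\tau t\rceil$. Each link describes its sequence if it is typical and sends a default symbol otherwise. With probability tending to one, all sequences are typical.

By Lemma 1, some function $\phi_t(Y^t_{E_\ell})$ is nearly uniform on $\lfloor\tau Rt\rfloor$ bits and nearly independent of each $Y_B^t$. It is also a function of $Y^t_{E_1}$. The source now samples $Y^t_{E_1}$ conditionally on this function being equal to $S$, acting arbitrarily if that event is impossible. The resulting law of $(S,Y_E^t)$ is within $o(1)$ of the original law of $(\phi_t,Y_E^t)$. Hence the error probability vanishes and the leakage is $o(t)$.

Finally, $g(E_1)\le1$ implies $g(e)\le1$ for every $e$, which gives $\rho\le C$. ∎

The *cascade* $N_1N_2$ is obtained by merging the sink of $N_1$ and the source of $N_2$ into one deterministic relay. Its wiretap sets are all unions $B_1\cup B_2$ of wiretap sets of the two stages. We write $N^n$ for the cascade of $n$ copies of $N$.

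**Theorem 1 (Product theorem).** For all line networks,
$$\rho(N_1N_2)=\rho(N_1)\rho(N_2),\qquad \rho_{\rm ab}(N_1N_2)\le\rho_{\rm ab}(N_1)\rho_{\rm ab}(N_2).$$

*Proof.* Let $I_i$ and $O_i$ be the first and last bundles of $N_i$, and put $\rho_i=\rho(N_i)$. Consider a pass $Y$ through the cascade. Choose $B_1$ with
$$H(Y_{O_1}|Y_{B_1})\le\rho_1H(Y_{I_1}).$$

Functional dependencies survive conditioning. Therefore, on the links of $N_2$, the function $A\mapsto H(Y_A|Y_{B_1})$ is a convex combination of entropy functions of passes. It lies in $\mathcal K(N_2)$, so some $B_2$ satisfies
$$H(Y_{O_2}|Y_{B_1},Y_{B_2})\le\rho_2H(Y_{I_2}|Y_{B_1})\le\rho_2H(Y_{O_1}|Y_{B_1})\le\rho_1\rho_2H(Y_{I_1}).$$
Lemma 2 now gives $\rho(N_1N_2)\le\rho_1\rho_2$.

For an abelian pass, conditioning on $Y_{B_1}$ gives the same entropies as restricting the group to the kernel of $Y_{B_1}$. The same argument thus applies to $\rho_{\rm ab}$. It extends to the generated cone, because direct products and limits of normalized abelian passes yield all its members.

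For the reverse inequality, assume $\rho_1\rho_2>0$. Take passes $Y$ through $N_1$ and $Y'$ through $N_2$ that nearly attain the two retentions. Choose $\alpha>0$ with
$$\alpha H(Y'_{I_2})<\min_{B_1}H(Y_{O_1}|Y_{B_1}).$$

Run $t$ copies of $Y$. By Lemma 1, the middle relay can compute a sequence that is nearly distributed as $\lfloor\alpha t\rfloor$ copies of $Y'_{I_2}$ and is nearly independent of each $Y^t_{B_1}$. Apply the maps of $Y'$ to this sequence.

The input entropy is $tH(Y_{I_1})$. The output entropy given the messages on $B_1\cup B_2$ is
$$\alpha t\,H(Y'_{O_2}|Y'_{B_2})+o(t).$$
Let $t\to\infty$, then let $\alpha$ approach its upper limit, and finally optimize the two passes. ∎

## IV. Matroid Networks

Networks have been constructed from matroids in [21]. We need a construction that responds to a matroid through its retention alone, since links deep in a cascade have far more capacity than they can use.

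Let $M$ be a loopless matroid of rank $r\ge1$, with rank function $\operatorname{rk}$. The line network $N_M$ is defined as follows.

- There is one bundle for each basis of $M$, in any order. It has $r$ links, labelled by the elements of that basis. Let $\lambda(e)$ be the label of link $e$.
- There is one wiretap set $\lambda^{-1}(F)$ for each hyperplane $F$ of $M$.

No hyperplane contains a basis, so $N_M$ and its cascades have positive capacity.

**Lemma 3.** Let $g$ be a polymatroid on the links of $N_M$, with $g(E_{j+1}|E_j)=0$ for all $j<\ell$ and $g(E_1)=r$. Put $\epsilon=1-\mu(g)$ and $h(A)=g(\lambda^{-1}(A))$. Then $\epsilon\ge0$, and
$$|h(A)-\operatorname{rk}(A)|\le r\epsilon\qquad\text{for every }A.$$

*Proof.* Let $F$ be a hyperplane and let $y\notin F$. The set $F\cup\{y\}$ contains a basis, whose bundle determines $E_\ell$. Hence

$$h(y|F)\ge g(E_\ell|\lambda^{-1}(F))\ge1-\epsilon.\tag{3}$$

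Suppose $A$ has rank $k$. Choose a basis $y_1,\dots,y_r$ whose first $k$ elements lie in $A$. Let $F_i$ be the hyperplane spanned by the basis without $y_i$. The chain rule and (3) give
$$h(A)\ge\sum_{i\le k}h(y_i|F_i)\ge k(1-\epsilon).$$

For $i>k$ we have $A\subseteq F_i$. Since the whole ground set has value $r$,
$$r-h(A)\ge\sum_{i>k}h(y_i|F_i)\ge(r-k)(1-\epsilon).$$
Adding these inequalities gives $\epsilon\ge0$, and together they prove the estimate. ∎

Let $\delta(M)$ be the distance from $\operatorname{rk}$ to $\bar\Gamma^*$ in the maximum norm.

**Theorem 2.** We have
$$r\rho(N_M)\le1-\delta(M)/r.$$
Furthermore, $\rho(N_M)=1/r$ if and only if $M$ is almost entropic.

*Proof.* Apply Lemma 3 to a maximizer for $\rho(N_M)$, scaled so that $g(E_1)=r$. The resulting $h$ is almost entropic and $\epsilon=1-r\rho(N_M)$. This proves the inequality and the "only if" statement.

If $M$ is almost entropic, then $g(A)=\operatorname{rk}(\lambda(A))$ belongs to $\mathcal K(N_M)$. It has $g(E_1)=r$ and $\mu(g)=1$. ∎

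The capacity of a cascade therefore depends on whether the whole matroid is almost entropic. In contrast, the bounds $C_v$ can be misled by its small restrictions.

**Proposition 3.** For every $M$ and $n\ge1$, we have $C_3(N_M^n)=r^{1-n}$. If every restriction of $M$ to at most $rv$ elements is representable over $\mathbb Q$, then $C_v(N_M^n)=r^{1-n}$ as well.

*Proof.* By Lemma 3, each stage satisfies $\mu(g)\le g(E_1)/r$ for every polymatroid with the required functional dependencies. Conditioning on successive wiretap sets, as in Theorem 1, gives $C_v\le C_3\le r^{1-n}$.

For the reverse inequality, let $E^{(i)}$ be the links of stage $i$. For a set $A$ of links, possibly containing $S$, put $d_{n+1}(A)=1$ if $S\in A$ and $d_{n+1}(A)=0$ otherwise. For $i=n,\dots,1$, define

$$d_i(A)=\min\left\{r^{n-i+1},\ r^{n-i}\operatorname{rk}\bigl(\lambda(A\cap E^{(i)})\bigr)+d_{i+1}(A)\right\}.\tag{4}$$

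Set $G=r^{1-n}d_1$. Sums and truncations of polymatroids are polymatroids, so $G$ is a polymatroid. We check (1).

- We have $G(S)=r^{1-n}$, and a link of stage $i$ has $G(e)=r^{1-i}\le1$.
- A bundle of stage $i$ attains the first term of the minimum in (4). Adding later links, or $S$, therefore does not change its value.
- A wiretap set $B$ has rank $r-1$ in each stage. Since $d_{i+1}\le r^{n-i}$, the second term in (4) gives the value for both $B$ and $B\cup\{S\}$. Thus $G(S|B)=G(S)$.

This proves the claim for $C_3$.

Now assume the hypothesis on restrictions, and fix $A_1,\dots,A_v$. By downward induction on $i$, we construct subspaces $U_{i,1},\dots,U_{i,v}$ of $\mathbb Q^{r^{n-i+1}}$ such that

$$\dim\sum_{j\in J}U_{i,j}=d_i\Bigl(\bigcup_{j\in J}A_j\Bigr)\qquad\text{for every }J.\tag{5}$$

The case $i=n+1$ is immediate. For the inductive step, choose a maximal independent subset $I_j$ of $\lambda(A_j\cap E^{(i)})$. The union of the $I_j$ has at most $rv$ elements, so it has a representation in $\mathbb Q^r$. Put
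$$P_j=\operatorname{span}(I_j)\otimes\mathbb Q^{r^{n-i}},\qquad U_{i,j}=P_j+TU_{i+1,j},$$
where $T:\mathbb Q^{r^{n-i}}\to\mathbb Q^{r^{n-i+1}}$ is linear.

For a fixed $J$, the right side of (5) is the largest value that the left side can take as $T$ varies. It is attained on a nonempty Zariski-open set of maps. Hence one rational $T$ works for all $J$.

Reduction modulo a suitable large prime preserves the finitely many ranks in (5). Ranks over a finite field are entropies up to scale, so $G$ is feasible in Definition 2. ∎

## V. Exponential Gaps

### A. Information inequalities

We need a matroid whose small restrictions are linear, but which is quantitatively far from $\bar\Gamma^*$. We obtain it by violating one incidence in a long chain. The configuration is an incidence theorem of the tiling type studied in [22]. The entropy argument uses the conditional copies of Zhang and Yeung [23], and lifts a plane configuration to rank four, as does Yashfe's Desargues-type theorem [6].

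Let $q\ge4$ be even. The simple rank-three matroid $M_q$ has elements $b_1,b_2,b_3$ and $\alpha_i,\beta_i,\gamma_i$ for $0\le i<q$. Indices are taken modulo $q$. Its lines with more than two points are the three *sides*

$$\{b_1,b_2\}\cup\{\alpha_i,\beta_i:i\text{ even}\},\qquad \{b_1,b_3\}\cup\{\alpha_i,\beta_i:i\text{ odd}\},$$
$$\Lambda=\{b_2,b_3\}\cup\{\gamma_i:0\le i<q\},$$

and the triples

$$\{\alpha_i,\alpha_{i+1},\gamma_i\}\quad(0\le i\le q-1),\qquad \{\beta_i,\beta_{i+1},\gamma_i\}\quad(0\le i\le q-2).$$

Any two of these lines share at most one point, so they define a matroid. Note that $\{\beta_{q-1},\beta_0,\gamma_{q-1}\}$ is a basis. Put $c(i)=2$ for even $i$ and $c(i)=3$ for odd $i$.

**Lemma 4.** Every restriction of $M_q$ to fewer than $q$ elements is representable over $\mathbb Q$.

*Proof.* Such a restriction omits some $\gamma_j$, so it suffices to represent $M_q\setminus\gamma_j$. Choose distinct primes $t_0,\dots,t_{q-1},\theta,\theta'$. Put $\theta_i=\theta$ for $0\le i\le j$ and $\theta_i=\theta'$ for $j<i<q$. Let $b_1,b_2,b_3$ be a basis of $\mathbb Q^3$, and set
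$$w_i=t_ib_{c(i)},\qquad\alpha_i=w_i-b_1,\qquad\beta_i=w_i-\theta_ib_1,\qquad\gamma_i=w_i-w_{i+1}.$$

These are distinct projective points on the prescribed sides. A triple with two points on one side is dependent exactly when its third point is on that side.

Every other triple has the form $w_i-xb_1,\ w_{i'}-x'b_1,\ \gamma_l$, with $i$ even, $i'$ odd and $x,x'\in\{1,\theta,\theta'\}$. It is dependent exactly when $x'w_i-xw_{i'}$ is proportional to $\gamma_l$. By unique factorization, this means that $x=x'$ and $\{i,i'\}=\{l,l+1\}$. For $l\ne j$, these are precisely the listed triples. ∎

**Lemma 5.** There is an absolute constant $c_0>0$ such that $\delta(M_q)\ge c_0/q$.

*Proof.* Suppose that random variables, named after the elements of $M_q$, have all joint entropies within $\eta$ of the ranks. We write $\approx$ for equality up to $O(\eta)$. We say that one tuple *nearly determines* another if the corresponding conditional entropy is $O(\eta)$. All implied constants are absolute.

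Make a second copy of all the variables, equal to the first on $\Lambda$ and conditionally independent of it given $\Lambda$. Mark the new variables by primes, and let $\Omega$ be the tuple of both copies. For subsets $A,B$ of the matroid,

$$H(A,B',\Lambda)=H(A,\Lambda)+H(B,\Lambda)-H(\Lambda).\tag{6}$$

In particular, $H(\Omega)\approx H(b_1,b_1',b_2,b_3)\approx4$. Each of these four variables has entropy $\approx1$, so any three have entropy $\approx3$.

Define the pairs $L_*=(b_1,b_1')$ and $L_i=(\alpha_i,\beta_i')$. We need five estimates.

1. $H(L_*)\approx H(L_i)\approx2$. The upper bounds follow from subadditivity. The lower bounds follow because adjoining $\Lambda$ gives entropy $\approx4$, by (6).

2. $H(L_*,L_i)\approx3$. This tuple and $(b_1,b_1',b_{c(i)})$ nearly determine each other.

3. $H(L_*,L_i,L_{i+1})\approx4$. This tuple nearly determines $b_1,b_1',b_2,b_3$.

4. $H(L_i,L_{i+1})\approx3$ for $0\le i\le q-2$. The triple $(\alpha_i,\beta_i',\gamma_i)$ nearly determines both pairs, which gives the upper bound. The lower bound follows from estimates 1–3 and $I(L_*;L_{i+1}|L_i)\ge0$.

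5. $H(L_{q-1},L_0)\approx4$. The variables $\alpha_{q-1},\alpha_0$ nearly determine $\gamma_{q-1}$. Together with $\beta'_{q-1},\beta'_0$, this nearly determines the whole second copy. Adjoining $\alpha_0$ gives entropy $\approx4$, by (6).

It follows that

$$I(L_*;L_i|L_{i+1})\approx0\quad(0\le i\le q-2),\qquad I(L_{q-1};L_0)\approx0,\tag{7}$$

$$I(L_1;L_*,L_0)\approx I(L_1;L_*)\approx I(L_1;L_0)\approx1.\tag{8}$$

Let $Z$ have the conditional law of $L_1$ given $(L_*,L_0)$, and be conditionally independent of $\Omega$ given that tuple. For a subtuple $A$ of $\Omega$, put
$$\psi(A)=I(Z;\Omega|A)=I(Z;\Omega)-I(Z;A).$$
The function $\psi$ is nonincreasing. By (8),
$$\psi(\emptyset)\approx1,\qquad\psi(L_*)\approx\psi(L_0)\approx0.$$

For subtuples $A,B,D$ of $\Omega$, the chain rule gives

$$\begin{aligned}\psi(D)&=I(Z;A|D)+\psi(A,D)\\&\le I(A;B|D)+I(Z;A|B,D)+\psi(A,D)\\&\le I(A;B|D)+\psi(B)+\psi(A).\end{aligned}\tag{9}$$

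Apply (9) with $(A,B,D)=(L_*,L_i,L_{i+1})$. By (7), $\psi(L_{i+1})\le\psi(L_i)+O(\eta)$, and hence $\psi(L_{q-1})=O(q\eta)$.

Now apply (9) with $(A,B,D)=(L_{q-1},L_0,\emptyset)$. This gives $1-O(\eta)\le O(q\eta)$, so $\eta\ge c_0/q$. Since $\eta$ can be any number larger than $\delta(M_q)$, the lemma follows. ∎

**Theorem 3.** There are absolute constants $a,c>0$ with the following property. For every $v\ge3$ and every $m\ge av^3$, some line network with at most $m$ links satisfies
$$C_v\ \ge\ 2^{cm/v^4}\,C\ >\ 0.$$

*Proof.* Let $q$ be the least even integer larger than $3v$. The stage $N=N_{M_q}$ has
$$m_0\le3\binom{3q+3}{3}=O(v^3)$$
links. Choose $a$ so that $m_0\le av^3$ for all $v\ge3$, and put $n=\lfloor m/m_0\rfloor$.

By Lemma 4 and Proposition 3, $C_v(N^n)=3^{1-n}$. On the other hand, (2), Theorems 1 and 2, and Lemma 5 give
$$C(N^n)\le3\rho(N)^n\le3^{1-n}\left(1-\frac{c_0}{3q}\right)^n.$$
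The ratio is at least $\exp(c_0n/(3q))$, and $n/q=\Omega(m/v^4)$. ∎

The proof of Proposition 3 produces linear ranks for every choice of $v$ subsets. Theorem 3 therefore remains true even if one imposes every $v$-variable inequality valid for linear ranks over all finite fields.

### B. Abelian codes

**Theorem 4.** There is a constant $c>0$ such that, for every sufficiently large $m$, some line network with at most $m$ links satisfies
$$C\ \ge\ 2^{cm}\,C_{\rm ab}\ >\ 0.$$

*Proof.* For nonempty $T$, let $u_T(A)=1$ if $A$ meets $T$, and $u_T(A)=0$ otherwise. These entropy functions form a basis of the space of set functions vanishing on $\emptyset$. Hence $\bar\Gamma^*$ has nonempty interior, and its rational points are dense in it. By (F3), it contains an integer point violating the Ingleton inequality.

Let $M$ be the free expansion of this point, and let $r$ be its rank. By (F2) and Theorem 2, $\rho(N_M)=1/r$.

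Every member of $\mathcal K_{\rm ab}(N_M)$ satisfies the Ingleton inequality on all subsets, whereas $\operatorname{rk}$ does not. Applying Lemma 3 to a maximizer in this cone gives $\rho_{\rm ab}(N_M)<1/r$. By (2) and Theorem 1,
$$\frac{C(N_M^n)}{C_{\rm ab}(N_M^n)}\ge\frac1r\bigl(r\rho_{\rm ab}(N_M)\bigr)^{-n}.$$
The number of links is a constant multiple of $n$. ∎

## VI. Approximation by Arbitrary Algorithms

One might hope to do better with bounds that do not arise from inequalities in few variables. We now determine what this would require. The algorithms below have no restriction on running time, and the number of random variables is part of their input.

**Theorem 5.** The following statements are equivalent.

(a) The distance from a rational vector to $\bar\Gamma^*$ can be computed to any prescribed precision.

(b) The capacity of a line network can be computed to any prescribed precision.

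(c) Some algorithm returns, for every line network, a rational number $\hat C$ with $C\le\hat C\le2^{o(m)}C$.

*Proof.* Assume (a), and let $x$ be rational. By Proposition 2, $C<x$ exactly when $\bar\Gamma^*$ is disjoint from the compact rational polytope of polymatroids satisfying
$$g(e)\le1,\qquad g(E_{j+1}|E_j)=0,\qquad\mu(g)\ge x.$$
Using (a) on finer and finer nets of this polytope, we can verify disjointness whenever it holds.

By Lemma 2 and Proposition 2, $C>x$ exactly when some pass and some $\tau>0$ satisfy $H(Y_e)<\tau$ for all $e$ and $H(Y_{E_\ell}|Y_B)>\tau x$ for all $B$. This can be verified by enumerating rational $\tau$ and passes with rational probabilities. The two searches prove (b).

Assume (b). Proposition 1 decides whether $C=0$, and otherwise gives $C\ge3^{-m/3}$. Computing to sufficient precision gives (c), even with factor two.

Assume (c). For a loopless matroid $M$ of rank $r\ge1$, let $\hat C_n$ be the output on $N_M^n$. By (2) and Theorem 1,
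$$\rho(N_M)^n\le\hat C_n\le2^{o(n)}\rho(N_M)^n.$$
By Theorem 2, $M$ fails to be almost entropic exactly when $\hat C_n<r^{-n}$ for some $n$. Using (F2) and scaling, we can therefore enumerate all rational vectors outside $\bar\Gamma^*$.

From the basis $(u_T)$, compute a rational vector $h_0$ whose closed unit ball lies in $\bar\Gamma^*$. Suppose $x\notin\bar\Gamma^*$ and $s>0$. The ball of radius $s$ about $x-sh_0$ misses $\bar\Gamma^*$. Otherwise it would contain some $y\in\bar\Gamma^*$, and $x=y+(x-y)$ would be a sum of two members of the cone.

For rational $x$ and $s$, the corresponding open balls cover the complement of $\bar\Gamma^*$. Indeed, if $y$ is outside the cone, then so is $y+sh_0$ for small $s$, and we may choose $x$ close to this point.

Enumerating these balls verifies every strict lower bound on the distance to the cone, by compactness. Enumerating rational distributions verifies every strict upper bound. This proves (a). ∎

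We do not decide whether the statements in Theorem 5 hold. Chen [7], [24] leaves open the corresponding question about the support function of $\bar\Gamma^*$ at unit joint entropy. However, the following consequence is unconditional.

**Theorem 6.** Let $M$ be a loopless matroid of rank $r\ge1$. Either $C_3(N_M^n)/C(N_M^n)\le r$ for every $n$, or this ratio grows exponentially in $n$. No algorithm decides, given $M$, which case holds.

*Proof.* By Proposition 3, (2) and Theorem 1, the ratio lies between $(r\rho(N_M))^{-n}$ and $r(r\rho(N_M))^{-n}$. By Theorem 2, the first case holds exactly when $M$ is almost entropic.

Yashfe [6] proved that no algorithm decides whether a given integer vector belongs to $\bar\Gamma^*$. By (F2), the same is true for loopless matroids. ∎

## VII. Implications and conclusion

Theorems 3–6 give the following conclusions for secure communication from one source to one sink.

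1. LP bounds can overestimate the capacity by a factor exponential in the number of links.
2. Adding any finite set of information inequalities leaves an exponential gap. Even all inequalities in $m^{1/5}$ variables leave a gap of $2^{\Omega(m^{1/5})}$.
3. Linear codes, and more generally abelian codes, can lose an exponential factor.
4. Any computable upper bound with a subexponential guarantee would compute $\bar\Gamma^*$.
5. It is undecidable whether the LP bound stays within a subexponential factor of capacity along the cascades of a given network.

By Proposition 1, the gaps for fixed $v$ and for abelian codes are optimal up to the constant in the exponent. The last conclusion bears on the classification problem posed in [3]: identifying the families described by LP bounds is impossible even at this coarse accuracy.

Two features of the model matter. First, our adversary chooses one wiretap set in each stage, so the total number of wiretap sets is exponential. This is necessary, because Proposition 1 bounds both gaps by $m|\mathcal B|$. Second, the relays are deterministic, as in [8]. The model of [3] also permits private randomness at relays, which can replenish the key and invalidate the upper bound in Theorem 1. It would be valuable to know whether an exponential gap for LP bounds persists in that model when there are many sinks.
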